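\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title{A Short Proof that Myopic Jammers Are Blind}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alice sends an $n$-bit codeword to Bob. A jammer, James, sees it through a binary symmetric channel with crossover probability $q$ and then flips at most $pn$ of its bits. Dey, Jaggi and Langberg proved that for $q>p$ the capacity is $1-H(p)$, as if James saw nothing, and that random codes attain it. We give a self-contained proof of about one page. We count the pairs of codewords that an error pattern confuses, and observe that the expected count stays small when polynomially many codewords are fixed arbitrarily. This bounds a high moment of the count, and a union bound finishes the proof. No oracle, list decoding or partition of the code is needed. The same argument proves their achievability theorem for general myopic channels, without its restriction to state-deterministic channels.
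\end{abstract}

\section{Introduction}

A sender, Alice, transmits $n$ bits to a receiver, Bob, and a jammer, James, may flip $pn$ of them. The harm James can do depends on what he sees. If he is \emph{blind}, knowing the code but not the transmitted codeword, the capacity is $1-H(p)$, the same as for random noise \cite{CN,Langberg}. If he sees the codeword exactly, the capacity is zero once $p>1/4$. Between these extremes lies the \emph{myopic} jammer, who sees a noisy copy of the codeword. Sarwate \cite{Sarwate} found the capacity against such a jammer when Alice and Bob share secret randomness. Dey, Jaggi and Langberg \cite{DJL} treated deterministic codes. Their main theorem says that if James looks through a $BSC(q)$ with $q>p$, the capacity is still $1-H(p)$. The monograph \cite{survey} surveys the area.

The difficulty is that James chooses his strategy after the code is drawn. One therefore needs an estimate that holds for all observations and all error patterns at once. The events ``codeword $i$ is confused with codeword $j$'' are dependent, so the Chernoff bound does not apply to them directly. The proof in \cite{DJL} creates independence in several stages. It shows that Hamming shells contain their expected numbers of codewords, and lets an oracle reveal to James a small part of the relevant shell. Confusion with codewords outside this part is controlled by two list-decoding arguments. Confusion inside it is controlled by arranging the part in a grid and repeating those arguments for rows and columns. These techniques were later adapted to a jammer who reads bits of his choice \cite{Wang} and to quadratically constrained channels \cite{ZVJS}.

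In this work we replace all of these stages by one moment estimate. A product of $k$ confusion indicators involves at most $2k$ codewords. To bound the $k$-th moment of the number of confused pairs, it therefore suffices to bound its \emph{mean} with $2k$ codewords held fixed. That mean has three terms, according to whether a pair has zero, one or two fixed members, and each can be read off directly.

The closest earlier argument that we know is due to Ruzomberka, Nikbakht, Brinton and Poor \cite{RNBP}, who study codes of limited independence against a jammer reading bits of his choice. They too bound the error by a count of confused pairs and use moments. Their proof covers the pairs by $O(n)$ bipartitions of the messages, conditions on the jammer's views of the codewords, and develops a concentration inequality for variables that are independent along forests, with a separate count of graphs containing cycles. None of these steps is needed here.

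Our two tools are borrowed. Estimating moments one factor at a time is the method of Janson, Oleszkiewicz and Ruci\'nski for subgraph counts \cite{JOR}; see also \cite{HMS}. Discarding unusually large likelihoods is standard in channel resolvability \cite{HV}. We prove what we use of both. Our contribution is to show that, applied to a suitable weighted count, they give the whole theorem.

Section~\ref{sec:model} defines the model and Section~\ref{sec:results} states the results. Section~\ref{sec:bin} contains the complete proof of the main theorem. Section~\ref{sec:gen}, which the main theorem does not use, treats general channels.

\section{Model}
\label{sec:model}

A myopic channel has finite alphabets $\cX,\cZ,\cS,\cY$, two memoryless channels $p_{Z|X}$ and $p_{Y|XS}$, a set $\cV$ of permitted input types, and a closed set $\cW$ of permitted state distributions. Bold letters denote sequences of length $n$, and logarithms are to base $2$.

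\noindent\textbf{Alice's encoder:} A code is a list $\bx_1,\dots,\bx_M$ of codewords with types in $\cV$. Alice draws a message $i$ uniformly and sends $\bx_i$.

\noindent\textbf{Channel from Alice to James:} James knows the code and receives $\bz\sim p^n_{Z|X}(\cdot|\bx_i)$. He then chooses, possibly at random, a state sequence $\bs$ that is \emph{feasible}, meaning that its type lies in $\cW$.

\noindent\textbf{Channel from Alice to Bob:} Bob receives $\by\sim p^n_{Y|XS}(\cdot|\bx_i,\bs)$ and guesses $i$.

\noindent\textbf{Successful communication:} Let $P_e$ be the probability of a wrong guess, averaged over messages and maximized over James's strategies. A rate $R$ is achievable if codes with $M\ge 2^{nR}$ can make $P_e$ arbitrarily small. The capacity is the supremum of the achievable rates.

In the binary channel $C(q,p)$, the input is unconstrained and James's channel is a $BSC(q)$. Bob receives $\by=\bx_i+\bs$, with addition modulo $2$, where $\bs$ lies in the Hamming ball
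\[
B=\{\bs\in\{0,1\}^n:\|\bs\|\le pn\}.
\]
As usual $q\le 1/2$, since complementing the observation exchanges $q$ and $1-q$.

\section{Our results}
\label{sec:results}

\subsection{The binary channel $C(q,p)$}

The following is the main theorem of \cite[Theorem III.1]{DJL}, in quantitative form.

\begin{theorem}
\label{th:bin}
For $0\le p<q\le 1/2$, the capacity of $C(q,p)$ is $1-H(p)$, and random codes with i.i.d.\ $\mathrm{Ber}(1/2)$ entries achieve it. Specifically, for $1-H(q)<R<1-H(p)$, such a code with $\lceil 2^{nR}\rceil$ codewords has $P_e\le 2^{-\Omega(n)}$ with probability at least $1-2^{2n-n^2}$.
\end{theorem}

\subsection{General myopic channels}

Fix $p_X\in\cV$. Imagine that James produces from $Z$ both a state $S$ and a fake input $X'\in\cX$. Let $\cK$ be the set of joint laws
\[
p_X\,p_{Z|X}\,p_{X'S|Z}\,p_{Y|XS}
\]
whose $S$-marginal lies in $\cW$, where $p_{X'S|Z}$ varies. Let $\cA$ be the set of their $(X,Y)$-marginals and $\cA'$ the set of their $(X',Y)$-marginals. All three sets are compact. Put $I_*=\min_{\cK}I(X;Y)$.

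\begin{theorem}
\label{th:gen}
If $I(X;Z)<I_*$ and $\cA\cap\cA'=\emptyset$, then every rate below $I_*$ is achievable by random codes drawn from $p_X$. The sets $\cA$ and $\cA'$ are disjoint whenever
\begin{equation}
\label{eq:c}
\max_{\cK}H(X|Y,S)+\max_{\cK}H(Y|X)<H(X|Z).
\end{equation}
\end{theorem}

This contains \cite[Theorem III.4]{DJL}, which assumes $I(X;Z)<I_*$, condition \eqref{eq:c}, and in addition that $Y$ is a function of $(X,S)$. Disjointness says that James cannot make Bob's output look like a corruption of the fake input. It is a condition of the non-symmetrizability kind \cite{CN}, and we do not claim that it is necessary. Symmetrizability for myopic channels is studied in \cite{BDJLSW}.

\section{Proof of Theorem~\ref{th:bin}}
\label{sec:bin}

Put $\beta=|B|2^{-n}$. We use the standard volume estimate $2^{nH(p)-o(n)}\le|B|\le2^{nH(p)}$.

For the converse, let James draw $\bs$ uniformly from $B$. Given any message, each received word has probability at most $1/|B|$. Each of the $2^n$ received words is decoded to at most one message, so Bob succeeds with probability at most $2^n/(M|B|)=1/(M\beta)$. This tends to zero at rates above $1-H(p)$.

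\subsection{Proof sketch for Theorem~\ref{th:bin}}

For an observation $\bz$ and an error pattern $\bs$, count the pairs $(i,j)$ for which $\bs$ moves codeword $i$ to within distance $pn$ of codeword $j$. Weight each pair by the likelihood of $\bz$ given codeword $i$. The mean of this count is small because the rate is below Bob's capacity. It remains small when a few codewords are fixed: the rate is above James's capacity, so no single codeword carries much weight. Lemma~\ref{lem:mom} converts this into a tail bound strong enough for a union bound over $(\bz,\bs)$.

\subsection{Achievability proof of Theorem~\ref{th:bin}}

For random codewords $\bX_1,\dots,\bX_M$ and a set $F$ of indices, write $\bX_F=(\bX_i)_{i\in F}$.

\begin{lemma}
\label{lem:mom}
Let $N$ be a finite sum of nonnegative terms, each a function of at most two codewords. Let $k\ge1$ be an integer and let $\lambda>0$. If $\E[N\mid\bX_F]\le\lambda$ whenever $|F|\le2k$, then $\Pr(N>2\lambda)\le2^{-k}$.
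\end{lemma}

\begin{proof}
For $0\le t<k$, expand $N^t$ as a sum of products of $t$ terms. Each product $\Pi$ is a nonnegative function of some $\bX_F$ with $|F|\le2t$, so
\[
\E[\Pi N]=\E\big[\Pi\,\E[N\mid\bX_F]\big]\le\lambda\,\E[\Pi].
\]
Summing over the products gives $\E[N^{t+1}]\le\lambda\,\E[N^t]$. Hence $\E[N^k]\le\lambda^k$, and Markov's inequality applied to $N^k$ proves the claim.
\end{proof}

\noindent\emph{Code construction and decoding:} Let $1-H(q)<R<1-H(p)$ and $M=\lceil2^{nR}\rceil$. Draw $\bX_1,\dots,\bX_M$ independently and uniformly from $\{0,1\}^n$. Bob outputs the unique $j$ with $\by+\bX_j\in B$, and declares an error if there is no unique such $j$. The transmitted message $i$ always passes this test. An error therefore requires $\bX_i+\bs+\bX_j\in B$ for some $j\ne i$.

\smallskip
\noindent\emph{The weighted count:} Choose $h$ with $1-R<h<H(q)$ and put $\theta=2^{-nh}$. Let $V(\be)=q^{\|\be\|}(1-q)^{n-\|\be\|}$ be the law of the noise in James's channel, and set
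\[
v(\be)=V(\be)\,\one\{V(\be)\le\theta\},\qquad \delta=1-\sum_{\be}v(\be).
\]
For $\be\sim V$, the quantity $-\frac1n\log V(\be)$ is an average of $n$ bounded i.i.d.\ variables with mean $H(q)>h$. By the Chernoff bound, $\delta\le2^{-\Omega(n)}$. Define
\[
N_{\bz,\bs}=\sum_{i\ne j}v(\bz+\bX_i)\,\one\{\bX_i+\bs+\bX_j\in B\},
\]
where the sum is over ordered pairs. Message $i$ and observation $\bz$ occur together with probability $V(\bz+\bX_i)/M$, and replacing $V$ by $v$ discards total probability $\delta$. James's choice of $\bs$ depends on $i$ only through $\bz$. So for every code,
\begin{equation}
\label{eq:pe}
P_e\le\delta+\frac1M\sum_{\bz}\max_{\bs\in B}N_{\bz,\bs}.
\end{equation}

\noindent\emph{The conditional mean:} Put $k=n^2$. Fix $\bz$ and $\bs$, and condition on arbitrary values of $\bX_F$, where $|F|\le2k$. If one of $\bX_i,\bX_j$ is uniform and the other is held fixed, the indicator in $N_{\bz,\bs}$ has mean exactly $\beta$. The pairs $(i,j)$ are of three kinds.
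\begin{enumerate}
\item \emph{Neither index is in $F$.} There are at most $M^2$ such pairs. Averaging over $\bX_j$ and then over $\bX_i$ shows that each contributes at most $\beta2^{-n}$, because $\sum_{\be}v(\be)\le1$.
\item \emph{Exactly one index is in $F$.} There are at most $4kM$ such pairs. Each contributes at most $\theta\beta$, because $v\le\theta$.
\item \emph{Both indices are in $F$.} There are at most $4k^2$ such pairs. Each contributes at most $\theta$.
\end{enumerate}
Therefore
\[
\E[N_{\bz,\bs}\mid\bX_F]\le\lambda:=M^2\beta2^{-n}+4kM\theta\beta+4k^2\theta.
\]

\noindent\emph{The union bound:} There are at most $2^{2n}$ pairs $(\bz,\bs)$. By Lemma~\ref{lem:mom}, with probability at least $1-2^{2n-n^2}$ all of them satisfy $N_{\bz,\bs}\le2\lambda$. In that case \eqref{eq:pe} gives
\begin{equation}
\label{eq:final}
P_e\le\delta+\frac{2^{n+1}\lambda}{M}
=\delta+2M\beta+8k(M\beta+k)\,\frac{2^n\theta}{M}.
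\end{equation}
Now $M\beta$ is exponentially small because $R<1-H(p)$, and $2^n\theta/M$ is exponentially small because $R>1-h$. Since $k=n^2$, we obtain $P_e\le2^{-\Omega(n)}$. This proves Theorem~\ref{th:bin}. \hfill$\blacksquare$

\begin{remark}
The derivation of \eqref{eq:final} is valid for every $M$ and $\theta$. Fix $\varepsilon\in(0,1)$, and take $H(p)<h<H(q)$ and $M=\lfloor\varepsilon/(4\beta)\rfloor$. Then \eqref{eq:final} gives $P_e\le\varepsilon/2+o(1)$. The converse shows that $P_e\le\varepsilon$ forces $M\le1/((1-\varepsilon)\beta)$. So for every $q\in(p,1/2]$, the largest code with error at most $\varepsilon$ has $\Theta(2^n/|B|)$ codewords. James's view changes the optimal size of the code by at most a constant factor.
\end{remark}

\section{General myopic channels and the proof of Theorem~\ref{th:gen}}
\label{sec:gen}

\subsection{Intuition for general channels}

We replace the Hamming ball by a joint typicality test and apply Lemma~\ref{lem:mom} again. Two events need new bounds. The transmitted codeword may fail the test, and a fixed competing codeword may pass it. Lemma~\ref{lem:typ} handles both, the second by using $\cA\cap\cA'=\emptyset$. Analogous terms appear in the bound of Kosut and Kliewer for blind jammers \cite{KK}.

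\subsection{Proof of Theorem~\ref{th:gen}}

We first show that \eqref{eq:c} implies disjointness. Under any law in $\cK$, both $X-Z-S$ and $X'-(Z,S)-Y$ are Markov chains. Hence
\[
H(Y|X')\ge H(Y|Z,S)\ge I(X;Y|Z,S)\ge H(X|Z)-H(X|Y,S).
\]
By \eqref{eq:c}, the right side exceeds $\max_{\cK}H(Y|X)$. So no law in $\cA'$ belongs to $\cA$.

Now assume the two hypotheses of the theorem. Delete the letters to which $p_X$ or $p_Z$ gives probability zero. Distances between distributions are in total variation. Choose
\[
I(X;Z)<r<R<R'<I_*.
\]
By compactness, we can choose $\varepsilon>0$ so that $\cA$ and $\cA'$ are more than $4\varepsilon$ apart, and so that every law within $2\varepsilon$ of $\cA$ has mutual information at least $R'$. Let $D$ be the set of pairs $(\bx,\by)$ whose joint type is within $2\varepsilon$ of $\cA$. Call $\bz$ \emph{typical} if its type is within $\varepsilon$ of $p_Z$.

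\smallskip
\noindent\emph{Code construction and decoding:} Draw $M=\lceil2^{nR}\rceil$ codewords independently from $p_X^n$. We impose the input constraint at the end. Bob outputs the unique $j$ with $(\bX_j,\by)\in D$, if there is one.

For fixed $\by$ and $\bX\sim p_X^n$, the pair $(\bX,\by)$ has a given joint type $\tau$ with probability at most $2^{-nI_\tau(X;Y)}$. Indeed, at most $2^{nH_\tau(X|Y)}$ sequences qualify, and each has probability at most $2^{-nH_\tau(X)}$ \cite[Chapter 2]{CK}. Summing over types gives
\[
\beta:=\max_{\by}\Pr\big((\bX,\by)\in D\big)\le(n+1)^{|\cX||\cY|}2^{-nR'}.
\]
In particular, $M\beta\le2^{-\Omega(n)}$.

\begin{lemma}
\label{lem:typ}
There is $\eta\le2^{-\Omega(n)}$ with the following property. Let $\bz$ be typical, $\bs$ feasible and $\bx'$ arbitrary. Draw $\bX\sim p^n_{X|Z}(\cdot|\bz)$ and then $\bY\sim p^n_{Y|XS}(\cdot|\bX,\bs)$. With probability at least $1-\eta$, both $(\bX,\bY)\in D$ and $(\bx',\bY)\notin D$.
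\end{lemma}

\begin{proof}
Let $\tau$ be the joint type of $(\bx',\bz,\bs)$. The joint type of $(\bx',\bz,\bs,\bX,\bY)$ has mean $\tau\,p_{X|Z}\,p_{Y|XS}$. Each of its entries is an average of $n$ independent indicators. By the Chernoff bound, it is within $\varepsilon$ of its mean except with probability $2^{-\Omega(n)}$, uniformly in $(\bx',\bz,\bs)$.

Take $(X',Z_0,S)\sim\tau$. Since $\bz$ is typical, we can couple it with $Z\sim p_Z$ so that $\Pr(Z\ne Z_0)\le\varepsilon$. The law $\tau'$ of $(X',Z,S)$ is within $\varepsilon$ of $\tau$. Its $Z$-marginal is $p_Z$ and its $S$-marginal is the type of $\bs$, so $\tau'p_{X|Z}\,p_{Y|XS}\in\cK$.

Thus, outside the exceptional event, the joint type is within $2\varepsilon$ of $\cK$. Then the type of $(\bX,\bY)$ is within $2\varepsilon$ of $\cA$. The type of $(\bx',\bY)$ is within $2\varepsilon$ of $\cA'$, and hence more than $2\varepsilon$ from $\cA$.
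\end{proof}

\noindent\emph{The weighted count:} Put $\gamma=2^{nr}$. Let $v(\bz|\bx)=p^n_{Z|X}(\bz|\bx)$ if $\bz$ is typical and $p^n_{Z|X}(\bz|\bx)\le\gamma\,p_Z^n(\bz)$, and let $v(\bz|\bx)=0$ otherwise. The discarded probability is
\[
\Delta=\frac1M\sum_i\Big(1-\sum_{\bz}v(\bz|\bX_i)\Big).
\]
Since $r>I(X;Z)$, the Chernoff bound gives $\E\Delta\le2^{-\Omega(n)}$. By Markov's inequality, $\Delta\le2^{-\Omega(n)}$ with probability tending to one. Define
\[
N_{\bz,\bs}=\sum_i v(\bz|\bX_i)\sum_{\by}p^n_{Y|XS}(\by|\bX_i,\bs)
\Big[\one\{(\bX_i,\by)\notin D\}+\sum_{j\ne i}\one\{(\bX_j,\by)\in D\}\Big].
\]
This is a sum of nonnegative terms, each depending on at most two codewords. As in \eqref{eq:pe},
\[
P_e\le\Delta+\frac1M\sum_{\bz}\max_{\bs\text{ feasible}}N_{\bz,\bs}.
\]

\noindent\emph{The conditional mean:} If $\bz$ is not typical then $N_{\bz,\bs}=0$. Fix a typical $\bz$ and a feasible $\bs$, put $k=n^2$, and condition on $\bX_F$ with $|F|\le2k$. Each indicator with $j\notin F$ has mean at most $\beta$ over $\bX_j$.
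\begin{enumerate}
\item Suppose $i\notin F$. We have $p_X^n(\bx)v(\bz|\bx)\le p_Z^n(\bz)\,p^n_{X|Z}(\bx|\bz)$, so Lemma~\ref{lem:typ} applies to the first indicator and to those with $j\in F$. The index $i$ contributes at most $p_Z^n(\bz)\big((2k+1)\eta+M\beta\big)$.
\item Suppose $i\in F$. Bound $v$ by $\gamma\,p_Z^n(\bz)$ and bound the same indicators by $1$. The index $i$ contributes at most $\gamma\,p_Z^n(\bz)(2k+1+M\beta)$.
\end{enumerate}
Hence $\E[N_{\bz,\bs}\mid\bX_F]\le M\mu\,p_Z^n(\bz)$, where
\[
\mu=(2k+1)\eta+M\beta+\frac{2k\gamma}{M}(2k+1+M\beta)\le2^{-\Omega(n)}.
\]

\noindent\emph{The union bound:} By Lemma~\ref{lem:mom}, with probability at least $1-(|\cZ||\cS|)^n2^{-n^2}$ we have $N_{\bz,\bs}\le2M\mu\,p_Z^n(\bz)$ for all $\bz$ and all feasible $\bs$. So with probability tending to one, $P_e\le\Delta+2\mu\le2^{-\Omega(n)}$.

\smallskip
\noindent\emph{The input constraint:} Let $n$ run over the multiples of the denominator of the type $p_X$. A codeword has type exactly $p_X$ with probability at least $(n+1)^{-|\cX|}$ \cite[Chapter 2]{CK}. By Chebyshev's inequality, with probability tending to one at least a fraction $\frac12(n+1)^{-|\cX|}$ of the codewords have this type. Keep only these, and use the same decoder. Every strategy against the subcode is also a strategy against the full code, so $P_e$ grows by a factor of at most $2(n+1)^{|\cX|}$ and still tends to zero. The rate falls by $o(1)$. Since $R$ can be taken arbitrarily close to $I_*$, the theorem follows. \hfill$\blacksquare$

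\begin{remark}
Suppose that James sees the codeword through a $BEC(q)$ and may erase a fraction $p<q$ of its bits. This case needs a separate refinement in \cite{DJL}, but Theorem~\ref{th:gen} covers it directly. With uniform input, $I_*\ge1-p>1-q=I(X;Z)$. Under every law in $\cA$, an unerased output equals the input. Under every law in $\cK$, with probability at least $q-p$ the symbol $Z$ is erased and $Y$ is not. Given this event, $Y$ is a fair bit independent of $X'$. So $\cA\cap\cA'=\emptyset$, and all rates below $1-p$ are achievable.
\end{remark}

\section{Conclusions}

The capacity theorem of Dey, Jaggi and Langberg follows from one conditional expectation with three terms. In the resulting bound \eqref{eq:final}, the factor $M\beta$ is small when Bob can decode, and the factor $2^n\theta/M$ is small when James cannot. The hypothesis $q>p$ provides a range of rates where both hold. The same computation proves their general achievability theorem. We have not revisited the secrecy results of \cite{DJL}, and the argument does not address the regime $q\le p$.

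\end{document}
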